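# Minimal ancilla for perfect quantum-state synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum-state synchronizer is a channel on $n$ qudits of dimension $N$ whose output has identical one-qudit reductions for every input. The smallest ancilla that realizes such a channel was known for special classes, in which its dimension grows exponentially with $n$. We treat arbitrary synchronizers. Dimension $\min(n,N^2)$ always suffices. We prove that it is exactly the minimum whenever $|n-N^2|\ge 16N^{3/2}\sqrt{\ln N}$, and that it is the minimum up to a factor $1-O(N^{-1/2})$ uniformly in $n$. For qubits we solve the problem completely: the minimal dimension is $2,2,3$ for $n=2,3,4$, and $4$ for every $n\ge5$.

## I. Introduction

Collective quantum behaviour often requires many constituents to share one local state. Unitary evolution cannot enforce this for every initial state, so some information must be passed to an environment. How large does that environment have to be?

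Czartowski, Müller, Życzkowski and Braun [1] studied this question for $n$ qudits of dimension $N$, following earlier work on quantum-phase synchronization [2]. For *symmetrizing* channels, whose outputs lie in the symmetric subspace, they found the tight bound
$$M\ge N^n\Big/\binom{n+N-1}{n}\tag{1}$$
on the ancilla dimension $M$. It is exponential in $n$ at fixed $N$ and tends to $n!$ for large $N$. For general synchronizers they gave only a parameter count. The same target states appear in control theory under the name reduced-state consensus [3–5], where the focus is on convergence. To our knowledge, the minimal ancilla of a general synchronizer has remained open.

Here we drop the symmetry assumption. Two familiar group averages, over permutations [4] and over Weyl operators [6], already give $M\le\min(n,N^2)$. Our contribution is the converse. Away from a crossover region around $n=N^2$, no synchronizer of any kind does better, and inside that region it can gain at most a fraction $O(N^{-1/2})$.

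## II. Setting the scene

Let $n,N\ge2$, $V=\mathbb C^N$, $\mathcal H_S=V^{\otimes n}$ and $\mathcal H=\mathcal H_A\otimes\mathcal H_S$, with $\dim\mathcal H_A=M$. As in [1], the ancilla starts in a fixed pure state and evolves unitarily with the system. The channel is then
$$\Phi(\rho)=\operatorname{Tr}_A W\rho W^\dagger$$
for an isometry $W:\mathcal H_S\to\mathcal H$. Equivalently, $\Phi$ can be written with $M$ Kraus operators.

**Definition 1.** A channel $\Phi$ is a *quantum-state synchronizer* (QSSR) [1] if the $n$ one-qudit reductions of $\Phi(\rho)$ coincide for every $\rho$. We write $M_{\min}(n,N)$ for the least $M$ at which a QSSR exists.

We abbreviate
$$M_0=\min(n,N^2),\qquad w=16N^{3/2}\sqrt{\ln N},$$
and write $A_i$ for a one-qudit operator $A$ acting on site $i$.

## III. Necessary and sufficient condition for QSSRs

Let $C$ be the range of $W$ and $P$ the projector onto $C$. The channel synchronizes iff $\langle\psi|A_i-A_j|\psi\rangle=0$ for all $\psi\in C$ and all $A,i,j$. Every subspace of dimension $N^n$ is the range of some $W$, so polarization gives the following criterion.

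**Proposition 1.** A QSSR with ancilla dimension $M$ exists iff $\mathcal H$ has a subspace $C$ of dimension $N^n$ with
$$P(A_i-A_j)P=0\quad\text{for all }A,i,j.\tag{2}$$

Like the Knill–Laflamme conditions [7], Eq. (2) survives the addition of a reference system $R$. Let $Y$ be an operator on $R\otimes V$. Expanding it in product operators shows that $\langle\psi|Y_{Ri}|\psi\rangle$ is independent of $i$ for every $\psi\in R\otimes C$. If $Y\ge0$, it follows that
$$Y_{R1}\psi=0\quad\Longrightarrow\quad Y_{Ri}\psi=0\ \text{ for all }i.\tag{3}$$
A linear constraint imposed at one site thus holds at all $n$ sites.

## IV. Minimal ancilla

We first use (3) without a reference. Let $C^{(a)}$ consist of the vectors of $C$ in which every qudit occupies only the levels $1,\dots,a$. Applying $\langle a|$ to site 1 maps $C^{(a)}$ into a space of dimension $Ma^{n-1}$. By (3), the kernel is $C^{(a-1)}$. Summing over $a$ and using convexity,
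$$N^n\le M\sum_{a=1}^Na^{n-1}<\frac Mn\Big(N+\frac12\Big)^n .$$
Hence $M>ne^{-n/(2N)}\ge n-n^2/(2N)$, and so
$$M\ge n\quad\text{if }n^2\le2N.\tag{4}$$

To reach $n\sim N^2$ we need entangled constraints. Take $k$ reference qudits $\bar V$. Let $\kappa_{ri}=N^{-1/2}\sum_a\langle a|_r\langle a|_i$ contract reference $r$ with site $i$. The common kernel of all these contractions in $\bar V^{\otimes k}\otimes V^{\otimes m}$ is the space $T_{k,m}$ of traceless tensors. (For $k=1$ it is the kernel of the port-based teleportation operator [8].) Put
$$t_{k,m}=N^{-k-m}\dim T_{k,m}.$$
These numbers are symmetric in $k,m$, nonincreasing in each index, and satisfy $t_{0,m}=1$.

Define $C_k=(\bar V^{\otimes k}\otimes C)\cap(\mathcal H_A\otimes T_{k,n})$, and apply $\kappa_{k+1,1}$ to $\bar V\otimes C_k$. By (3), the kernel is $C_{k+1}$. The image lies in $\mathcal H_A\otimes T_{k,n-1}$, because contractions of disjoint pairs commute. Therefore
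$$N\dim C_k\le\dim C_{k+1}+M\dim T_{k,n-1}.$$
Divide by $MN^{n+k+1}$ and sum over $k<L$. With $\dim C_0=N^n$ and $\dim C_L\le M\dim T_{L,n}$ we obtain:

**Proposition 2.** Every QSSR satisfies, for every $L\ge1$,
$$\frac1M\le\frac1{N^2}\sum_{k=0}^{L-1}t_{k,n-1}+t_{L,n}.\tag{5}$$

To evaluate this bound, let $B_m$ be binomial with $m$ trials and success probability $1/N$. Let $\ell_m$ be the length of the longest strictly decreasing subsequence of a uniformly random word in $\{1,\dots,N\}^m$. A prime denotes an independent word, and $x_+=\max(x,0)$. With $q=n/N^2$, Appendix A shows that
$$t_{1,m}=\mathbb E\,(1-B_m/N)_+,\tag{6}$$
$$t_{k,n}-t_{k+1,n}\ge q\,\big[t_{k,n-1}-\Pr(\ell_n+\ell'_k\ge N)\big].\tag{7}$$

*Many subsystems.* Let $n\ge N^2+w$. The mean $b=n/N$ of $B_n$ is at least $N+s$, where $s=8\sqrt{N\ln N}\le5N$. Equation (6) and the Chernoff bound give
$$t_{1,n}\le e^{-(b-N)^2/(2b)}\le e^{-s^2/(2(N+s))}\le N^{-5}.$$
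Equation (5) with $L=1$ yields $1/M\le N^{-2}+N^{-5}<1/(N^2-1)$. Thus $M\ge N^2$.

*Few subsystems.* Let $\sqrt{2N}<n\le N^2-w$, and set
$$\epsilon=1-q,\qquad h=\Big\lfloor\frac{\ln(2n^2)}{\ln(1/\epsilon)}\Big\rfloor,\qquad L=h+1,\qquad p=\Pr(\ell_n+\ell'_h\ge N).$$
Appendix B shows that $n\ge62$ and $p\le N^{-5}$ in this range. For $k<L$ the probability in (7) is at most $p$. Since $t_{k,n-1}\ge t_{k,n}$, Eq. (7) gives $t_{k+1,n}-p\le\epsilon(t_{k,n}-p)$, so
$$t_{k,n}\le\epsilon^k+p\qquad(k\le L).\tag{8}$$
Summing (7) also gives $q\sum_{k<L}t_{k,n-1}\le1-t_{L,n}+Lqp$. Inserting both estimates into (5),
$$\frac nM\le1+Lqp+(n-1)(\epsilon^L+p).$$
Here $\epsilon^L\le1/(2n^2)$, $Lq\le\ln(2n^2)+1\le n+1$, and $p\le1/(4n^2)$. Hence $n/M\le1+1/n<n/(n-1)$, and $M\ge n$.

*Crossover.* Let $|n-N^2|<w$ with $N$ large. Take the values of $\epsilon,L,p$ that belong to $n_-=\lfloor N^2-w\rfloor\le n-1$. Then $\epsilon^2=O(\ln N/N)$, $L=O(1)$ and $\epsilon^L=O(N^{-4})$. By monotonicity, Eq. (8) for $n_-$ bounds $t_{L,n}$ and all terms of (5) with $k\ge2$. This gives
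$$N^2/M\le1+t_{1,n-1}+O(\ln N/N).$$
Put $b=(n-1)/N$. Since $\mathbb E(b-B_{n-1})_+\le\frac12\sqrt b$, Eq. (6) gives $t_{1,n-1}\le(1-b/N)_++\sqrt b/(2N)$. Using $1/(1+x)\ge1-x$, we find
$$M\ge M_0-\tfrac12N^{3/2}-O(N\ln N).$$

Appendix C supplies a cruder bound for all parameters, and Sec. V constructs QSSRs with $M=M_0$. Together these arguments prove our main result.

**Proposition 3.** For all $n,N\ge2$ one has $M_0/3<M_{\min}(n,N)\le M_0$. Moreover,
$$M_{\min}(n,N)=\min(n,N^2)\tag{9}$$
whenever $|n-N^2|\ge16N^{3/2}\sqrt{\ln N}$ or $n^2\le2N$. In the remaining cases $M_{\min}\ge M_0-\frac12N^{3/2}-O(N\ln N)$. In particular, $M_{\min}/M_0=1-O(N^{-1/2})$ uniformly in $n$.

## V. Construction of optimal synchronizers

Let $S$ shift the sites cyclically. The $n$ Kraus operators $S^k/\sqrt n$ give every site the state $\frac1n\sum_j\rho_j$, the mean of the input reductions. This is an instance of the subgroup averaging used in [4].

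Let $X,Z$ be the shift and clock operators on $V$. The $N^2$ Kraus operators $(X^aZ^b)^{\otimes n}/N$ apply a quantum one-time pad [6] with the same key to every site, so all reductions equal $\mathbb I/N$. This channel keeps no local information, but its ancilla is independent of $n$. The better of the two channels has $M=M_0$.

For small parameters one can save more. If a group permutes the sites transitively and has a $d$-dimensional invariant subspace $\mathcal I\subset\mathcal H_S$, then $\mathcal H_A\otimes\mathcal I$ satisfies (2). The counting argument of [1] then gives $M_{\min}\le\lceil N^n/d\rceil$. For $n=4$ the Klein four-group has $d=(N^4+3N^2)/4$, so
$$M_{\min}(4,2)\le3,\qquad M_{\min}(4,3)\le3.\tag{10}$$
Thus (9) does have exceptions.

## VI. Synchronization of qubits

For $N=2$ and $k,m\ge1$, the space $T_{k,m}$ is irreducible of dimension $k+m+1$ by (A1). Letting $L\to\infty$ in (5) gives
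$$\frac1M\le\frac14+\frac{n+2}{2^{n+1}}.$$
Hence $M\ge2$ for $n=2,3$, $M\ge3$ for $n=4,5$, and $M\ge4$ for $n\ge6$. Appendix D excludes $M=3$ for $n=5$. The matching upper bounds come from [1] for $n=2,3$, from (10) for $n=4$, and from the one-time pad otherwise.

**Proposition 4.** For qubits, $M_{\min}=2,2,3$ for $n=2,3,4$, respectively, and $M_{\min}=4$ for all $n\ge5$.

| Number of qubits $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| Least $M$, symmetrizing QSSRs [1] | 2 | 2 | 4 | 6 | 10 | 16 | 29 | 52 |
| Least $M$, all QSSRs | 2 | 2 | 3 | 4 | 4 | 4 | 4 | 4 |

## VII. Summary

We have determined the minimal ancilla of an unrestricted synchronizer exactly outside a crossover region, asymptotically inside it, and completely for qubits. At fixed $n$ and large $N$, the value $n!$ in (1) is replaced by exactly $n$. At fixed $N$ and large $n$, the exponential growth is replaced by exactly $N^2$.

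For $N\ge3$, the exact value inside the crossover region remains open in general. We have not optimized the constant 16, and the range $n\le N^2-w$ is nonempty only for $N>1900$. For smaller $N$, Eqs. (5) and (A1) still give an explicit lower bound.

## Appendix A: Dimension of the traceless spaces

Let $\ell(\lambda)$ be the number of rows of a partition $\lambda$, and $f^\lambda$ the number of its standard tableaux. Let $V_{\lambda\mu}$ be the irreducible representation of $U(N)$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$, and let $d_{\lambda\mu}$ be its dimension. Koike's theorem [9] states that $T_{k,m}$ is the direct sum of $f^\lambda f^\mu$ copies of each $V_{\lambda\mu}$ with $\lambda\vdash m$, $\mu\vdash k$ and $\ell(\lambda)+\ell(\mu)\le N$. Thus
$$\dim T_{k,m}=\sum_{\ell(\lambda)+\ell(\mu)\le N}f^\lambda f^\mu d_{\lambda\mu}.\tag{A1}$$

By the Pieri rule, $\bar V\otimes V_{\lambda\mu}$ is the sum of all $V_{\lambda-\square,\mu}$ and of those $V_{\lambda,\mu+\square}$ that respect the row constraint. Since $f^\nu=\sum_{\mu=\nu-\square}f^\mu$, the terms of the second kind add up to $\dim T_{k+1,n}$. Therefore
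$$N\dim T_{k,n}-\dim T_{k+1,n}=\sum_{\alpha\vdash n-1,\ \mu\vdash k}f^\mu d_{\alpha\mu}\sum_{\substack{\lambda=\alpha+\square\\ \ell(\lambda)+\ell(\mu)\le N}}f^\lambda .\tag{A2}$$
If $\ell(\alpha)+\ell(\mu)<N$, the inner sum is unrestricted and equals $nf^\alpha$. Keeping only these terms gives
$$t_{k,n}-t_{k+1,n}\ge q\Big[t_{k,n-1}-N^{1-n-k}\!\!\sum_{\ell(\alpha)+\ell(\mu)=N}\!\!f^\alpha f^\mu d_{\alpha\mu}\Big].$$

We have $d_{\alpha\mu}\le d_{\alpha\emptyset}d_{\mu\emptyset}$, because $V_{\alpha\mu}\subset V_{\alpha\emptyset}\otimes\bar V_{\mu\emptyset}$. By Schensted's theorem [10], under the distribution $f^\alpha d_{\alpha\emptyset}/N^m$ on partitions of $m$, the number of rows has the law of $\ell_m$. The subtracted term is therefore at most $\Pr(\ell_{n-1}+\ell'_k=N)\le\Pr(\ell_n+\ell'_k\ge N)$. This proves (7).

Greedy matching shows that a fixed word of length $j$ is a subsequence of a random word of length $m$ with probability $\Pr(B_m\ge j)$. Hence
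$$\Pr(\ell_m\ge j)\le\binom Nj\Pr(B_m\ge j),\tag{A3}$$
with equality for $j=N$. Identity (A2) also holds for $n=1$, where it reads $t_{k,1}-t_{k+1,1}=N^{-2}\Pr(B_k<N)$. The sequence $\mathbb E(1-B_k/N)_+$ has the same increments and the same initial value. This proves (6).

## Appendix B: Proof of the tail estimate

Let $u=m/N^2\in(0,1]$ and $I(u)=u-1-\ln u$. Since $\mathbb E\,u^{-B_m}\le e^{N(1-u)}$, Eq. (A3) and Markov's inequality give
$$\Pr(\ell_m\ge N-j)\le e^{-NI(u)}(N/u)^j/j!\,.$$
Equation (A3) and a union bound give $\Pr(\ell'_{m'}\ge j)\le\binom{m'}j/j!$. Multiply these and sum over $j$. The binomial theorem and the inequality $\sum_j x^{3j}/(j!)^3\le e^{3x}$ yield
$$\Pr(\ell_m+\ell'_{m'}\ge N)\le e^{-NI(u)}\min\Big\{e^{3(Nm'/u)^{1/3}},\,(1+N/u)^{m'}\Big\}.\tag{B1}$$

Now let $\sqrt{2N}<n\le N^2-w$. This forces $N>256\ln N$, so $N>1900$ and $n\ge62$.

*Case $q\le0.4$.* We have $h\le N^2\ln(2n^2)/n\le0.15N^2$ and $nh\le5N^2\ln N$. Take $m=\max(n,h)$ and $m'=\min(n,h)$. Then $u\le0.4$ and
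$$3(Nm'/u)^{1/3}\le N\min\{3,\ 0.07\,u^{-2/3}\}.$$
On the intervals $(0,\frac1{64}]$, $[\frac1{64},\frac18]$ and $[\frac18,0.4]$, this minimum is at most $3$, $1.12$ and $0.28$. On the same intervals $I(u)$ is at least $3.17$, $1.20$ and $0.31$. Hence $p\le e^{-0.03N}\le N^{-5}$.

*Case $q>0.4$.* Here $\epsilon_0\le\epsilon<0.6$, with $\epsilon_0=16\sqrt{\ln N/N}$. Take $m=n$ and $m'=h$ in (B1). Since $I(1-\epsilon)\ge\epsilon^2/2$ and $\ln(2N^4)\ln(3N)\le5\ln^2N$,
$$\ln p\le-\frac{N\epsilon^2}2+h\ln(3N)\le-\frac{N\epsilon^2}2+\frac{5\ln^2N}{\ln(1/\epsilon)}.$$
We have $\ln(1/\epsilon_0)\ge\frac1{20}\ln N$. For $\ln N\le10$ this follows from $\epsilon_0<0.6$. For $\ln N\ge10$ it follows from $\ln(1/\epsilon_0)=\frac12(\ln N-\ln\ln N)-\ln16$.

The function $\epsilon^2\ln(1/\epsilon)$ increases on $(0,0.6]$, so $N\epsilon^2\ln(1/\epsilon)\ge12.8\ln^2N$. Therefore $\ln p\le-0.1N\epsilon^2\le-25\ln N$, and again $p\le N^{-5}$.

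## Appendix C: A bound for all $n$ and $N$

Let $K=N^n$ and $e^{ab}=|a\rangle\langle b|$. Let $\bar e^{ab}$ be the average of $e^{ab}_i$ over the sites, and $F_{ij}$ the swap of sites $i,j$. Cauchy–Schwarz and (2) give
$$\frac{KN}M\le\operatorname{Tr}\big[(\operatorname{Tr}_1P)^2\big]=\sum_{a,b}\operatorname{Tr}(Pe^{ab}_1Pe^{ba}_1)\le\sum_{a,b}\operatorname{Tr}(P\bar e^{ab}\bar e^{ba})=\frac{KN}n+\frac1{n^2}\sum_{i\ne j}\operatorname{Tr}PF_{ij}.$$
The operators $F_{ij}-1/N$ for distinct unordered pairs are Hilbert–Schmidt orthogonal. So $\Omega=\sum_{i\ne j}(F_{ij}-1/N)$ satisfies $\operatorname{Tr}\Omega^2\le2n^2MK$, and $\operatorname{Tr}P\Omega\le nK\sqrt{2M}$. It follows that
$$\frac1M\le\frac1n+\frac1{N^2}+\frac{\sqrt{2M}}{nN}.$$
Since $nN\ge M_0^{3/2}$, this fails for $M\le M_0/3$.

## Appendix D: Five qubits cannot be synchronized with a qutrit

Suppose that $n=5$, $N=2$, $M=3$, and that $C$ has dimension 32 and satisfies (2). Let $E_j$ be $\mathcal H_A$ tensored with the symmetric space of $2j$ qubits, which has spin $j$. Then
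$$\mathcal H=E_{5/2}\oplus(E_{3/2}\otimes\mathbb C^4)\oplus(E_{1/2}\otimes\mathbb C^5).$$
Let $Q_i$ be the rank-3 projector on $\mathbb C^5$ that selects spin 1 for the four qubits other than $i$, and put $\Pi_i=1-Q_i$. By the projection theorem for vector operators, the Pauli operator $\sigma^a_i$ compresses to $\sigma^a\otimes(1-\frac43Q_i)$ on the last summand. Summing over $i$ gives $\sum_iQ_i=3$.

Add a reference qubit $0$. After a change of its basis, the contraction $\kappa_i$ projects qubits $0,i$ onto the singlet. Thus $\kappa_i^\dagger\kappa_i=(1-\tau_i)/2$, where $\tau_i$ swaps $0$ and $i$. Total spin $s=3,2,1,0$ of the six qubits has the multiplicity spaces
$$\mathbb C,\qquad\mathbb C\oplus\mathbb C^4,\qquad\mathbb C^4\oplus\mathbb C^5,\qquad\mathbb C^5 .$$
For $s=0$ we have $\tau_i=2Q_i-1$. For $s=1$, the operator $\kappa_i^\dagger\kappa_i$ compresses to $Q_i/3$ on $\mathbb C^5$, and $\sum_i\tau_i$ equals $0$ on $\mathbb C^4$ and $3$ on $\mathbb C^5$.

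*Step 1: reduction to one case.* For $Z\subset E_j$, let $\partial Z\subset E_{j-1/2}$ be spanned by the results of applying basis bras to one qubit. Then
$$\operatorname{codim}\partial Z\le\max(\operatorname{codim}Z-1,0).$$
To see this, regard annihilators as spaces of vector-valued homogeneous polynomials in $x,y$. If $U\ne0$ annihilates $\partial Z$, then $xU+yU$ annihilates $Z$. Comparing the highest powers of $x$ shows that $xU\ne yU$.

Put $Z=C\cap E_{5/2}$, $c=\operatorname{codim}Z$ and $c'=\operatorname{codim}\partial^2Z$. Each $\kappa_i$ has the same kernel $C_1\subset E_3$ on $V\otimes C$, of dimension at least $64-48$. Its codimension is therefore at most 5, with equality only if every $\kappa_i$ is onto when restricted to $V\otimes C$. Since $\partial C_1\subset Z$, we get $c\le4$ and $c'\le\max(c-2,0)$.

The operators $A_i-A_j$ realize every map from the triplet of sites $i,j$ to their singlet. They therefore send $Z$ onto a spanning set of $\partial^2Z\otimes\mathbb C^4$. By (2), the spin-$\frac32$ part of $C$ lies in $(\partial^2Z)^\perp\otimes\mathbb C^4$.

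Project the vectors of $C$ with no spin-$\frac32$ part onto the spin-$\frac12$ summand. The image $D$ has dimension at least $32-4c'-(18-c)=14+c-4c'$. The operators $A_i-A_j$ have no matrix elements within spin $\frac52$ or between spins $\frac52$ and $\frac12$. Hence the operators $O_{ia}=\sigma^a\otimes(\Pi_i-\frac25)$ compress to zero on $D$.

We bound $\dim D$ as in Hoffman's ratio bound [11]. The map $Y\mapsto\sum_a\sigma^aY\sigma^a$ has eigenvalues $3$ and $-1$. The map
$$Y\mapsto\sum_i(\Pi_i-\tfrac25)Y(\Pi_i-\tfrac25)=\sum_i\Pi_iY\Pi_i-\tfrac45Y$$
has spectrum in $[-\frac45,\frac65]$. So $Y\mapsto\sum O_{ia}YO_{ia}$ is bounded below by $-\frac{12}5$ and has eigenvalue $\frac{18}5$ on the identity. Its quadratic form vanishes on the projector onto $D$. With $r=\dim D/30$, this gives $0\ge18r^2-12(r-r^2)$, that is, $\dim D\le12$.

The only remaining possibility is $c'=2$, $c=4$, with every $\kappa_i$ onto.

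*Step 2: an auxiliary fact.* Let $J$ map $\mathbb C^5$ into the multiplicity space of spin $s$, with $(1-\tau_i)JQ_i=0$ for all $i$. We claim that $J$ is a scalar if $s=0$ and vanishes if $s=1$.

Identify the domain with the spin-0 multiplicity space, where $Q_i=(1+\tau_i)/2$ and $\sum_i\tau_i=1$. Summing the conditions gives
$$\sum_i\tau_iJ\tau_i=\Big(6-\sum_i\tau_i\Big)J.\tag{D1}$$
For $s=0$ the right side is $5J$. Each term on the left has the norm of $J$, so $J$ commutes with every $\tau_i$. These generate $S_6$, and Schur's lemma applies.

For $s=1$, first suppose that $J$ has range in $\mathbb C^5$. Then $0=\sum_iQ_iJQ_i=J+\sum_i\Pi_iJ\Pi_i$, and the inner product with $J$ gives $J=0$.

In general the solutions form a representation of $S_5$. Suppose it has an irreducible component of shape $\nu$. The left side of (D1) is the action of a Jucys–Murphy element. On the $\nu$-isotypic space its eigenvalues are contents of boxes addable to $\nu$ [12], so they are at most $\nu_1$. If $\nu_1\le3$, the inner product of (D1) with $J$ forces the range into $\mathbb C^5$, which we have excluded.

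If $\nu_1\ge4$, the component contains a nonzero $J$ that commutes with the group $S_4$ of sites $1,\dots,4$. Let $v$ be the singlet that is symmetric within $\{0,4,5\}$ and within $\{1,2,3\}$. Its $S_4$ average vanishes, since four symmetric qubits cannot belong to a six-qubit singlet. The vector $Jv$ has the same two symmetries and also has zero average.

Up to scale, only one highest-weight spin-1 vector has these symmetries. Its two-excitation amplitudes are $1$ within a triple and $-\frac23$ across the triples. Averaging preserves its amplitude on $\{0,5\}$, so $Jv=0$.

Thus $J$ vanishes on the range of $Q_5$, which contains $v$ and is irreducible under $S_4$. The complement of that range has shape $(2,2)$, which does not occur in $\mathbb C^4$. So the range of $J$ again lies in $\mathbb C^5$, a contradiction. This proves the claim.

*Step 3: the last case.* Put $\mathcal U=V\otimes(\partial^2Z)^\perp\subset E_2\oplus E_1$, a space of dimension 4. Let $\mathcal N=\mathcal U\cap E_2$ and $\mathcal G=\mathcal U^\perp\cap E_1$. Then $\dim\mathcal G=5+\dim\mathcal N$, and $\mathcal G\otimes\mathbb C^4$ is orthogonal to $V\otimes C$.

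The form $\langle\kappa_iy',\kappa_iy\rangle$ on $V\otimes C$ is independent of $i$ and has kernel $C_1\subset E_3$. Hence there is a linear map $\Lambda:\mathcal G\otimes\mathbb C^5\to V\otimes C$ with
$$\langle\kappa_i\Lambda x,\kappa_iy\rangle=\tfrac13\langle x,y\rangle\quad\text{for all }y\in V\otimes C.$$
If $x=Q_ix$, then $\kappa_i^\dagger\kappa_ix-\frac13x\in\mathcal G\otimes\mathbb C^4$, so the right side also equals $\langle\kappa_ix,\kappa_iy\rangle$. Since $\kappa_i$ is onto, $\kappa_i(\Lambda-1)Q_i=0$.

By Step 2, applied componentwise, the spin-1 part of $\Lambda x$ is $x$, and its spin-0 part is $(\gamma\otimes1)x$ for some $\gamma:\mathcal G\to\mathcal H_A$. From now on let $x\in\ker\gamma\otimes\mathbb C^5$, and note that $\dim\ker\gamma\ge2+\dim\mathcal N$.

Write the spin-2 part of $\Lambda x$ as $(\xi,\eta)\in E_2\oplus(E_2\otimes\mathbb C^4)$. The vector $\eta$ is the whole component of $\Lambda x$ in $\mathcal U\otimes\mathbb C^4$, so $\eta\in\mathcal N\otimes\mathbb C^4$. On spin 2, $\kappa_i$ acts as a linear functional on the multiplicity space that is nonzero on the summand $\mathbb C$. For $x=Q_ix$ it annihilates $(\xi,\eta)$, so $\xi\in\mathcal N$. The ranges of the $Q_i$ span $\mathbb C^5$, so $\xi\in\mathcal N$ for every $x$.

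Finally, restrict to $Q_1x=0$, which defines a space of dimension $2\dim\ker\gamma>\dim\mathcal N$. On this space $\kappa_1x=0$, so $\kappa_1\Lambda x\in\mathcal N$. Some $x\ne0$ therefore has $\kappa_1\Lambda x=0$. Then $\Lambda x\in C_1$ has pure spin 3, although its spin-1 part is $x$. This contradiction excludes $M=3$. ∎
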